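# Tunneling between outward peaks for Laplacians with large negative Robin parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a symmetric domain with two outward peaks, the low eigenvalues of the Laplacian with a large negative Robin parameter form exponentially close pairs. We prove that the exponential rate of the first splitting is given by the intrinsic distance between the tips. We then find an asymptotic equivalent of every splitting in two geometries: tips joined by a segment, in any dimension, and tips joined by a concave boundary arc in the plane. Both formulas involve a parabolic layer that the effective one-dimensional operator of a peak does not detect. The first formula contains a fractional power of the eigenvalue. The second contains an Airy-type correction whose sign changes at the sharpness order $4/3$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain and let $\alpha>0$. We consider the problem
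$$-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \partial_\nu u=\alpha u\ \text{ on }\partial\Omega,$$
where $\nu$ is the outer normal. For the domains treated here the trace map $W^{1,2}(\Omega)\to L^2(\partial\Omega)$ is compact, see [14] and the references there. The form
$$r^\Omega_\alpha(u,v)=\int_\Omega\nabla u\cdot\nabla v\,dx-\alpha\int_{\partial\Omega}uv\,dS,\qquad u,v\in W^{1,2}(\Omega),$$
therefore defines a self-adjoint operator $R^\Omega_\alpha$ with compact resolvent. We write $\lambda_j$ for the $j$-th eigenvalue of an operator, counted with multiplicity, and study the limit $\alpha\to+\infty$ with $j$ fixed.

On piecewise smooth Lipschitz domains the eigenvalues are of order $-\alpha^2$, and the eigenfunctions concentrate at corners or at points of maximal curvature [3, 13]. If a symmetry exchanges two such points, the eigenvalues come in exponentially close pairs. The splitting was computed by Helffer and Pankrashkin [6] for corners, and by Helffer, Kachmar and Raymond [5] for smooth planar domains. We solve the corresponding problem for peaks.

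**Definition 1.** Let $q\in(1,2)$ and let $\omega\subset\mathbb R^{d-1}$ be a bounded Lipschitz domain. A point $P\in\partial\Omega$ is the tip of an *outward peak* of sharpness order $q$ and cross-section $\omega$ if, in Cartesian coordinates $x=(x_1,x')$ centered at $P$ and for small $\delta>0$,
$$\Omega\cap(-\delta,\delta)^d=V_\delta:=\{x:\ 0<x_1<\delta,\ x'\in x_1^q\omega\}.$$
We call $\Omega$ a *symmetric two-peak domain* if, in addition, there is an isometry $\iota$ with $\iota\Omega=\Omega$, $\iota^2=\mathrm{id}$ and $Q:=\iota P\ne P$, and $\Omega$ is Lipschitz at all boundary points other than $P$ and $Q$.

Put $n=d-1$, $p=nq/2$ and $A_\omega=\mathcal H^{n-1}(\partial\omega)/|\omega|$. Let $H_\mu$ be the Friedrichs extension in $L^2(0,\infty)$ of
$$-\frac{d^2}{dr^2}+\frac{p(p-1)}{r^2}-\frac{\mu}{r^q}.$$
Extending work of Kovařík and Pankrashkin [12], Pankrashkin, Sk and Vogel [14] proved the following. If a bounded domain $\Omega_0$ has one such peak and is Lipschitz elsewhere, then for every $j$
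$$\lambda_j(R^{\Omega_0}_\alpha)=\lambda_j(H_1)\,(A_\omega\alpha)^{\frac2{2-q}}\,(1+o(1)).\tag{1}$$
They also showed that the eigenfunctions decay like $e^{-b\alpha|x|}$ for every $b>0$, and they left tunneling between several peaks open. Non-isotropic peaks and magnetic fields are studied in [16] and [11].

From now on $\Omega$ is a symmetric two-peak domain. Let $\rho_\Omega(x)$ be the infimum of the lengths of the curves in $\overline\Omega$ from $P$ to $x$, and put
$$L=\rho_\Omega(Q),\qquad \kappa=\sqrt{-\lambda_{2j}(R^\Omega_\alpha)},\qquad \mathrm{gap}_j=\lambda_{2j}(R^\Omega_\alpha)-\lambda_{2j-1}(R^\Omega_\alpha).$$
Our first result needs no further assumption.

**Theorem 2.** For every $j$ one has $\kappa\sim|\lambda_j(H_1)|^{1/2}(A_\omega\alpha)^{1/(2-q)}$ and $\mathrm{gap}_j\le e^{-\kappa(L+o(1))}$. For $j=1$ one has $\mathrm{gap}_1=e^{-\kappa(L+o(1))}$.

The two main results are asymptotic equivalents. They contain positive constants $\gamma_j$, $\mathfrak m$ and $\mathfrak a$, defined in (3), (7) and (8). The first depends only on $d,q,j$, and the other two only on $q$ and $\omega$.

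**Theorem 3.** Assume that the open segment $PQ$ lies in $\Omega$. Then for every $j$
$$\mathrm{gap}_j\sim\frac{4\gamma_j^2\,\mathfrak m^2}{(2\pi L)^{(d-1)/2}}\;\kappa^{\,2-\frac{d-1}{4q-2}}\;e^{-\kappa L}.$$

Let $\Theta(h)$ be the lowest eigenvalue of $-d^2/dz^2+z$ on $(0,\infty)$ with the boundary condition $\psi'(0)=-h\psi(0)$. Thus $-\Theta(0)=-1.018\ldots$ is the first zero of $\mathrm{Ai}'$.

**Theorem 4.** Let $d=2$. Assume that the shortest path from $P$ to $Q$ in $\overline\Omega$ is unique and is an arc $\Gamma\subset\partial\Omega$, smooth away from its endpoints. Assume that $\Gamma$ bends away from $\Omega$, with curvature $K(s)>0$ at arclength $s\in(0,L)$. Put
$$b(s)=\big(2\kappa^2K(s)\big)^{1/3},\qquad k(s)=\sqrt{\kappa^2+b(s)^2\,\Theta\big(\alpha/b(s)\big)}.$$
Then for every $j$
$$\mathrm{gap}_j\sim4\gamma_j^2\,\mathfrak a^2\,\kappa^2\exp\Big(-\int_0^Lk(s)\,ds\Big).$$

In both theorems the lower eigenvalue of each pair has an even eigenfunction. An example for Theorem 3 is the spindle $\{0<x_1<L,\ |x'|<\min(x_1,L-x_1)^q\}$. In a Jordan domain, a concave boundary arc is automatically the unique shortest path between its endpoints [2].

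**Corollary 5.** In the situation of Theorem 4,
$$\log\mathrm{gap}_j+\kappa L\sim\begin{cases}-2^{-1/3}\,\Theta(0)\,\kappa^{1/3}\displaystyle\int_0^LK^{2/3}ds,& q>4/3,\\[2mm] \alpha^2L/(2\kappa),& q<4/3.\end{cases}$$

Thus the wall hinders tunneling between sharp peaks and assists it between blunt ones.

Let us explain the formulas. An eigenfunction lives at distance about $1/\kappa$ from a tip, where $H_\mu$ describes it. A one-dimensional double well built from $H_\mu$ would have the splitting $4\gamma_j^2\kappa^2e^{-\kappa L}$. However, the tail fills the cross-section only up to a distance of order
$$\ell=\kappa^{-1/(2q-1)}\gg1/\kappa.$$
At this distance the width $\ell^q$ of the peak equals the transverse spreading length $\sqrt{\ell/\kappa}$, and the tail obeys a heat equation with $x_1$ as time. Farther away it becomes a Gaussian beam in Theorem 3, and a wave creeping along $\Gamma$ in Theorem 4.

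Several ingredients are classical. The weighted estimates go back to Agmon [1], the reduction to an interaction coefficient to Helffer and Sjöstrand [7], and the use of positivity for lower bounds to Simon [15]. The parabolic approximation and creeping waves come from diffraction theory [4, 10]. The integral of $K^{2/3}$ also appears in heat kernel asymptotics near concave boundaries [8, 9].

We do not obtain an equivalent for other geometries, such as shortest paths made of both arcs and segments. Also, $\kappa$ must be kept exact in the exponentials, because (1) does not determine it up to $o(1)$.

Section 2 introduces the model problems and proves a decay estimate with the rate $\kappa$. Section 3 follows an eigenfunction from the scale $1/\kappa$ to the scale $\ell$. Theorems 2, 3 and 4 are proved in Sections 4, 5 and 6. Appendix A contains the remaining facts on the model problems.

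Throughout, $j$ is fixed, $\alpha$ is large, all functions are real, and $c,C$ are positive constants independent of $\alpha$. We will often use
$$\alpha\asymp\kappa^{2-q},\qquad\kappa\ell^{2q-1}=1,\qquad\kappa\ell\to\infty,\qquad\alpha\ell^q\asymp\kappa^{-\frac{2(q-1)^2}{2q-1}}\to0.\tag{2}$$

## 2. Preparations

### 2.1. Two one-dimensional operators

By [14, Sec. 2.2 and App. A], $H_\mu$ has infinitely many negative eigenvalues for $\mu>0$, they are simple, and $\lambda_j(H_\mu)=\mu^{2/(2-q)}\lambda_j(H_1)$. Choose $\mu_j$ with $\lambda_j(H_{\mu_j})=-1$, and let $f_j$ be a normalized eigenfunction. The potential is integrable at infinity. Hence every solution of the eigenvalue equation that is square integrable at infinity is a multiple of $f_j$. After a choice of sign,
$$e^rf_j(r)\to\gamma_j>0,\qquad (e^rf_j)'(r)\to0\qquad\text{as }r\to\infty.\tag{3}$$

For $b>0$ and $\alpha\ge0$, let $\mathcal A=-\partial_\xi^2+b^3\xi$ on $(0,\infty)$, with the boundary condition $\psi'(0)=-\alpha\psi(0)$. Its lowest eigenvalue is $E=b^2\Theta(\alpha/b)$. Let $\psi$ be the positive normalized eigenfunction, and write $\Psi$ for $\psi$ when $b=1$ and $\alpha=0$. The following lemma is proved in Appendix A.

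**Lemma 6.** With absolute constants:

1. $-\alpha^2\le E\le\min\{\Theta(0)b^2,\,-\alpha^2+Cb^2\}$, and $\lambda_2(\mathcal A)\ge E+cb^2$;
2. $\|e^{b\xi}\psi\|\le C$ and $\|\xi^2\psi'\|\le C/b$;
3. $|\partial_bE|\le Cb$ and $\|\partial_b\psi\|\le C/b$.

### 2.2. A parabolic model problem

Consider, for $\sigma>0$ and $t\in\omega$,
$$2\partial_\sigma F=\sigma^{-2q}\Delta_tF+q(q-1)\sigma^{2q-2}|t|^2F,\qquad\partial_\nu F=0,\qquad F(\sigma,\cdot)\xrightarrow{\sigma\to0}|\omega|^{-1/2}.\tag{4}$$
The Neumann heat flow preserves constants and positivity. The potential is non-negative and integrable at $\sigma=0$. So the Duhamel series converges and gives a solution $F\ge|\omega|^{-1/2}$. Put
$$\mathcal W=e^{-q\sigma^{2q-1}|t|^2/2}F,\qquad\mathcal U(\sigma,y)=\sigma^{-p}\,\mathcal W(\sigma,\sigma^{-q}y),\quad y\in\sigma^q\omega.$$
Substitution shows that $2\partial_\sigma\mathcal U=\Delta_y\mathcal U$, and that $\mathcal W$ is a solution in $L^2_{\rm loc}((0,\infty);W^{1,2}(\omega))$ of
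$$2\langle\partial_\sigma w,\varphi\rangle+\sigma^{-2q}\int_\omega\nabla w\cdot\nabla\varphi=\frac q\sigma\int_\omega t\cdot(\varphi\nabla w-w\nabla\varphi),\qquad\varphi\in W^{1,2}(\omega).\tag{5}$$
Any solution of (5) in this class is continuous in $\sigma$ with values in $L^2(\omega)$. Its norm is non-increasing, as the choice $\varphi=w$ shows. Hence $\mathcal W$ is the only solution that tends to $|\omega|^{-1/2}$ in $L^2(\omega)$ as $\sigma\to0$.

The choice $\varphi=1$ shows that $m(\sigma)=\sigma^p\int_\omega\mathcal W\,dt$ satisfies
$$2m'(\sigma)=q\sigma^{p-1}\int_{\partial\omega}(t\cdot\nu)\,\mathcal W.\tag{6}$$
In the situation of Theorem 3 one has $0\in\omega$, and we define
$$\mathfrak m=\lim_{\sigma\to\infty}m(\sigma)=\lim_{\sigma\to\infty}\int_{\sigma^q\omega}\mathcal U\,dy.\tag{7}$$

In the situation of Theorem 4, write $\omega=(\omega_-,\omega_+)$. After a reflection, $\Gamma$ starts along the graph of $\phi(x_1)=\omega_+x_1^q$, with $\omega_+>0$. Put $b_0=(2\phi'')^{1/3}$, $\tau(\sigma)=\frac12\int_0^\sigma b_0^2$, and
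$$\mathcal V(\sigma,y)=\exp\Big(\tfrac12\int_0^\sigma\phi'^2-\phi'(\sigma)y\Big)\,\mathcal U\big(\sigma,\phi(\sigma)-y\big).$$
Then $2\partial_\sigma\mathcal V=\partial_y^2\mathcal V-b_0^3y\mathcal V$ and $\partial_y\mathcal V(\sigma,0)=0$. Fix a smooth $\chi_0\ge0$, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$, and define
$$\mathfrak a=\lim_{\sigma\to\infty}a(\sigma),\qquad a(\sigma)=e^{\Theta(0)\tau}\int\chi_0\Big(\frac{2y}{|\omega|\sigma^q}\Big)\,\mathcal V\;b_0^{1/2}\Psi(b_0y)\,dy.\tag{8}$$
The existence of the limits (7) and (8) is shown in Sections 5 and 6, and their positivity in Appendix A.

### 2.3. The truncated domain and the decay of eigenfunctions

Fix $\eta>0$ so small that $V_{3\eta}$ and $\iota V_{3\eta}$ are disjoint and $\rho_\Omega>9L/10$ on $\iota V_{3\eta}$. We may decrease $\eta$ later. The domain $\Omega_0=\Omega\setminus\iota\overline{V_\eta}$ has a single peak, so (1) applies to it.

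From here on we let $-\kappa^2=\lambda_j(R_\alpha^{\Omega_0})$, with normalized eigenfunction $u$. Lemma 10 will show that this changes $\kappa$ by an exponentially small amount. Such a change does not affect the stated formulas; for Theorem 4, use Lemma 6(3). By (1), $A_\omega\alpha\kappa^{q-2}\to\mu_j$.

Apply the trace and Friedrichs inequalities of $W^{1,1}$ to $W^2$ on each slice $x_1^q\omega$, and the usual trace inequality outside the peak. For $W\in W^{1,2}(\Omega_0)$ this gives
$$\int_{\partial\Omega_0}W^2\le C\int_{\Omega_0}\big(|x|^{-q}W^2+|W||\nabla W|\big),\tag{9}$$
$$\int_{\Omega_0}|x|^{-q}W^2\le C\int_{\partial\Omega_0}W^2+C\int_{\Omega_0}\big(W^2+|W||\nabla W|\big).$$
By (1) with the parameter $2\alpha$, we have $r^{\Omega_0}_{2\alpha}(u,u)\ge-C\kappa^2$. Comparing with $r^{\Omega_0}_\alpha(u,u)=-\kappa^2$, we obtain
$$\int_{\Omega_0}|\nabla u|^2+\alpha\int_{\partial\Omega_0}u^2+\alpha\int_{\Omega_0}|x|^{-q}u^2\le C\kappa^2.\tag{10}$$

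**Lemma 7.** Let $\rho\in W^{1,\infty}(\Omega_0)$ satisfy $|\nabla\rho|\le1$ and $c|x|\le\rho\le C|x|$. For every $\epsilon>0$,
$$\int_{\Omega_0}e^{2\kappa(\rho-\epsilon\rho^{2q-1})}\Big(|\nabla u+\kappa u\nabla\rho|^2+\kappa^2\big[\rho^{2q-2}+(1+\kappa\rho)^{-q}\big]u^2\Big)\le C_\epsilon\kappa^2.$$
In particular,
$$\|e^{\kappa\rho}u\|_{L^2(\Omega_0)}+\|e^{\kappa\rho}\nabla u\|_{L^2(\Omega_0)}+\|e^{\kappa\rho}u\|_{L^2(\partial\Omega_0)}\le e^{o(\kappa)}.\tag{11}$$

**Proof.** We may assume $\epsilon\rho^{2q-2}\le\frac12$. For a constant $B$ to be chosen, put
$$h(r)=\epsilon r^{2q-2}+B(1+\kappa r)^{-q},\qquad\Phi=\kappa\int_0^\rho(1-h)_+\,dr,\qquad W=e^\Phi u.$$
Test the eigenvalue equation with $e^{2\Phi}u$ and use (9). Since $\kappa^2-|\nabla\Phi|^2\ge\kappa^2\min\{h(\rho),1\}$,
$$\frac12\int|\nabla W|^2+\kappa^2\int\min\{h(\rho),1\}W^2\le C\int(\alpha|x|^{-q}+\alpha^2)W^2.$$
By (2), $\alpha|x|^{-q}\le C\kappa^2(\kappa\rho)^{-q}$ and $\alpha^2\le C\kappa^2\rho^{2q-2}(\kappa\rho)^{2-2q}$. Choose $B$, and then $R$, so large that on $\{\kappa\rho\ge R\}$ one has $h(\rho)\le1$ and the potential on the right is at most $\frac12\kappa^2h(\rho)$. On $\{\kappa\rho<R\}$ one has $\Phi\le R$, and (10) applies. Thus
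$$\int|\nabla W|^2+\kappa^2\int\min\{h(\rho),1\}W^2\le C\kappa^2.$$
It remains to note that $\Phi\ge\kappa(\rho-\epsilon\rho^{2q-1})-C$ and
$$e^\Phi(\nabla u+\kappa u\nabla\rho)=\nabla W+\kappa\min\{h(\rho),1\}W\nabla\rho.$$
As $\epsilon$ is arbitrary, (11) follows. ∎

### 2.4. Reduction to a cylinder

In $V_\delta$ write $x=(s,s^qt)$ with $t\in\omega$, and put
$$U=e^{\kappa x_1}u,\qquad w(s,t)=s^pU(s,s^qt),\qquad D=\partial_s-\frac1s\,(q\,t\cdot\nabla_t+p).$$
Then $s^p\partial_1U=Dw$ and $s^p\nabla_{x'}U=s^{-q}\nabla_tw$. On the lateral boundary,
$$\nu\,dS=\big(-qs^{q-1}\,t\cdot\nu_\omega,\ \nu_\omega\big)\,s^{(n-1)q}\,ds\,d\mathcal H^{n-1}(t).\tag{12}$$
Apply Lemma 7 with $\rho=|x|$, noting that $|\nabla\rho-e_1|\le Cs^{q-1}$. With norms in $L^2(\omega)$, for each fixed $\sigma_1$ we get
$$\int_0^{\sigma_1\ell}\Big(\|Dw\|^2+s^{-2q}\|\nabla_tw\|^2+\kappa^2\big[s^{2q-2}+(1+\kappa s)^{-q}\big]\|w\|^2\Big)ds\le C\kappa^2.\tag{13}$$
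Let $\varphi(s,t)$ have compact support in $s\in(0,\delta)$. Testing the eigenvalue equation with $e^{\kappa s}s^{-p}\varphi$ gives
$$\iint\Big(Dw\,D\varphi-2\kappa w\,\partial_s\varphi+\frac{\kappa q}s\,t\cdot(w\nabla_t\varphi-\varphi\nabla_tw)+\frac{\nabla_tw\cdot\nabla_t\varphi}{s^{2q}}\Big)dt\,ds=\alpha\int\!\!\int_{\partial\omega}\frac{J_0\,w\varphi}{s^q},\tag{14}$$
where $J_0=(1+q^2s^{2q-2}(t\cdot\nu_\omega)^2)^{1/2}$.

## 3. Asymptotics near the peak

Put $g=|\omega|^{-1/2}\int_\omega w\,dt$ and $g_D=|\omega|^{-1/2}\int_\omega Dw\,dt$. Then $g_D=g'-pg/s+g_1$, where $g_1=-qs^{-1}|\omega|^{-1/2}\int_\omega t\cdot\nabla_tw\,dt$. Taking $\varphi$ independent of $t$ in (14), we find
$$(2\kappa g-g_D)'=\frac ps\,g_D-\kappa g_1+\alpha s^{-q}(A_\omega g+g_2).\tag{15}$$
The Poincaré and trace inequalities in $\omega$ give
$$|g_1|\le Cs^{-1}\|\nabla_tw\|,\qquad|g_2|\le C\big(\|\nabla_tw\|+s^{2q-2}|g|\big).$$
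We use the quantity $\mathcal M=\kappa^{-3/2}(\kappa g-\frac12g_D)$ to match the two scales.

### 3.1. The scale $1/\kappa$

**Lemma 8.** For a suitable sign of $u$ and all $0<r_1<r_2$,
$$\kappa^{-1/2}w(r/\kappa,t)\to|\omega|^{-1/2}e^rf_j(r)\quad\text{in }L^2((r_1,r_2)\times\omega).$$
Moreover, $\mathcal M(r/\kappa)$ converges weakly in $L^2_{\rm loc}(0,\infty)$ to a function that tends to $\gamma_j$ as $r\to\infty$.

**Proof.** Regard all functions as functions of $r=\kappa s\in(r_1,r_2)$. By (13), $\kappa^{-1/2}g$ and $\kappa^{-3/2}g_D$ are bounded in $L^2$. The functions $\kappa^{-3/2}g_1$, $\kappa^{-1/2}g_2$ and $\kappa^{-1/2}(w-|\omega|^{-1/2}g)$ tend to zero in $L^2$.

So $\kappa^{-1/2}g$ is bounded in $W^{1,2}_{\rm loc}$. Along a subsequence it converges locally uniformly to some $g_0$, and $\kappa^{-3/2}g_D$ converges weakly to $g_0'-pg_0/r$. The limit of (15) is
$$-g_0''+2g_0'+\Big(\frac{p(p-1)}{r^2}-\frac{\mu_j}{r^q}\Big)g_0=0.$$
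Thus $f=e^{-r}g_0$ solves the same equation as $f_j$.

By (10), the integral of $u^2$ over $V_{r_1/\kappa}$ is at most $Cr_1^q$. By Lemma 7, its integral outside $V_{r_2/\kappa}$ is at most $Ce^{-cr_2}$. Hence $\|f\|=1$ and $f=\pm f_j$.

Fix $r_0$ with $f_j(r_0)>0$, and choose the sign of $u$ so that $g(r_0/\kappa)\ge0$. Then every subsequence has the same limit. The weak limit of $\mathcal M$ is $g_0-\frac12(g_0'-pg_0/r)$, which tends to $\gamma_j$ by (3). ∎

### 3.2. The scale $\ell$

**Lemma 9.** The functions $\widehat w(\sigma,t)=\kappa^{-1/2}w(\ell\sigma,t)$ converge weakly in $L^2_{\rm loc}((0,\infty);W^{1,2}(\omega))$ to $\gamma_j\mathcal W$.

**Proof.** In the new variables, (13) implies
$$\int_0^{\sigma_1}\Big((\kappa\ell)^{-1}\|D\widehat w\|^2+\sigma^{-2q}\|\nabla_t\widehat w\|^2+\sigma^{2q-2}\|\widehat w\|^2\Big)d\sigma\le C.\tag{16}$$
Let $w_0$ be a weak limit along a subsequence. Rescale (14) and divide by $\kappa^{3/2}$. The first term then carries the factor $(\kappa\ell)^{-1}$, and the boundary term carries the factor $\alpha\ell^q$. Both vanish in the limit, by (16) and (2). Hence $w_0$ solves (5).

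To identify the initial value, integrate the absolute value of the right-hand side of (15) over $(R/\kappa,\sigma\ell)$, where $R\ge1$ and $\sigma\le1$. The Cauchy–Schwarz inequality and (13) give
$$\int\frac{|g_D|}s\le C\kappa^{3/2}R^{-1/2},\qquad\kappa\int|g_1|\le C\kappa^{3/2}\sigma^{q-1/2},$$
$$\alpha\int\frac{|g|}{s^q}\le C\kappa^{3/2}R^{(1-q)/2},\qquad\alpha\int\frac{\|\nabla_tw\|}{s^q}\le C\kappa^{3/2}\alpha\ell^q.$$
So the oscillation of $\mathcal M$ on this interval is at most $C(R^{(1-q)/2}+\sigma^{q-1/2})+o(1)$.

By (16), $\mathcal M(\ell\sigma)$ converges weakly to $|\omega|^{-1/2}\int_\omega w_0\,dt$. Use Lemma 8 and let $R\to\infty$. This gives
$$\Big||\omega|^{-1/2}\int_\omega w_0(\sigma,t)\,dt-\gamma_j\Big|\le C\sigma^{q-1/2}.$$
By (16), $\|\nabla_tw_0\|\to0$ along some sequence $\sigma\to0$, and along it $\|w_0\|\to\gamma_j$. As the norm is monotone, $\|w_0\|\to\gamma_j$ as $\sigma\to0$. Together with the convergence of the mean, this shows $w_0\to\gamma_j|\omega|^{-1/2}$ in $L^2(\omega)$. By uniqueness, $w_0=\gamma_j\mathcal W$. ∎

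## 4. Truncations and the proof of Theorem 2 (exponential rate)

A tilde denotes composition with $\iota$. Let $\chi$ and $\theta$ be Lipschitz functions on $\Omega$ such that:

- $\chi=0$ on $\iota V_{2\eta}$ and $\chi=1$ outside $\iota V_{3\eta}$;
- $\theta=1$ on $V_{3\eta}$ and $\theta=0$ on $\iota V_{3\eta}$.

Put $v=\chi u$, $\varepsilon=e^{-3\kappa L/4}$ and
$$I=\int_\Omega(u\nabla\widetilde u-\widetilde u\nabla u)\cdot\nabla\theta\,dx.$$

**Lemma 10.** The eigenvalues $\lambda_{2j-1}(R^\Omega_\alpha)$ and $\lambda_{2j}(R^\Omega_\alpha)$ are, in some order,
$$\lambda^\pm=-\kappa^2\pm(1+o(1))\,I+O(\varepsilon^2).$$
They have an even and an odd normalized eigenfunction, respectively, equal to $(v\pm\widetilde v)/\sqrt2+O(\varepsilon)$ in $L^2(\Omega)$.

**Proof.** An IMS partition of unity separating the two tips gives
$$\lambda_i(R^\Omega_\alpha)\ge\lambda_i(R_\alpha^{\Omega_0}\oplus R_\alpha^{\Omega_0})-C\quad\text{for all }i.\tag{17}$$
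Put $\mathfrak r(f,g)=r^\Omega_\alpha(f,g)+\kappa^2\langle f,g\rangle$. By (17) with $i=1$ and parameter $2\alpha$, we have $\|f\|^2_{W^{1,2}}\le2\,(r^\Omega_\alpha(f,f)+C_1\kappa^2\|f\|^2)$ for some $C_1$.

Testing the equation for $u$ with $\chi f$ gives
$$\mathfrak r(v,f)=\int(u\nabla f-f\nabla u)\cdot\nabla\chi.$$
Let $v^\pm=v\pm\widetilde v$. By (11) with $\rho=\rho_\Omega$,
$$|\mathfrak r(v^\pm,f)|\le\varepsilon\|f\|_{W^{1,2}},\qquad \mathfrak r(v,v)=O(\varepsilon^2),\qquad\|v^\pm\|^2=2+O(\varepsilon).$$
Expand $v^\pm$ in eigenfunctions of the same parity, with eigenvalues $\lambda_i$ and coefficients $\beta_i$. By duality,
$$\sum_i\frac{(\lambda_i+\kappa^2)^2}{\lambda_i+C_1\kappa^2}\,\beta_i^2\le2\varepsilon^2.$$
So each parity has an eigenvalue $\lambda^\pm=-\kappa^2+O(\kappa\varepsilon)$. The same holds for the levels $1,\dots,j-1$. By (1), consecutive levels are at least $c\kappa^2$ apart, and by (17) the eigenvalues just found are the first $2j$.

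All other eigenvalues of the given parity therefore satisfy $|\lambda_i+\kappa^2|\ge c(\lambda_i+C_1\kappa^2)$. They contribute $O(\varepsilon^2)$ to both $\|v^\pm\|^2$ and $\mathfrak r(v^\pm,v^\pm)$. This proves the claim on eigenfunctions, and also
$$(2+o(1))(\lambda^\pm+\kappa^2)=\pm2\,\mathfrak r(v,\widetilde v)+O(\varepsilon^2).$$
Finally, test the equation for $u$ with $(\chi-\theta)\widetilde u$ and the equation for $\widetilde u$ with $(\chi-\theta)u$. Subtracting gives $\mathfrak r(v,\widetilde v)=I$. ∎

**Proof of Theorem 2.** The asymptotics of $\kappa$ follows from (1) and Lemma 10. Since $\rho_\Omega+\widetilde\rho_\Omega\ge L$, estimate (11) gives $|I|\le e^{-\kappa(L+o(1))}$. This proves the upper bound.

Let $j=1$, and let $u_1>0$ and $u_2$ be the two eigenfunctions from Lemma 10. If $h>0$ solves $\Delta h=\kappa^2h$ in a ball of radius $R$ about $x$, then
$$|\nabla\log h(x)|\le\kappa+C/R.$$
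Indeed, let $\Lambda(r)$ be the mean of $e^{r\vartheta_1}$ over the unit sphere. The spherical means of $h(x+R\vartheta)$ and $h(x+R\vartheta)\vartheta$ are $\Lambda(\kappa R)h(x)$ and $\kappa^{-1}\Lambda'(\kappa R)\nabla h(x)$, and $\Lambda/\Lambda'\le1+C/r$.

By Lemmas 8 and 10, $u_1\ge1$ at some point $(s_0,s_0^qt_0)$, where $1\le\kappa s_0\le2$ and $t_0$ lies in a fixed compact subset of $\omega$. Integrate the gradient bound along the curve $s\mapsto(s,s^qt_0)$ up to a small fixed value of $s$. The terms $C/R$ contribute $O(\kappa^{q-1})=o(\kappa)$. Continue along almost shortest curves inside $\Omega$. Using also that $u_1$ is even, we obtain
$$u_1\ge e^{-\kappa(\min\{\rho_\Omega,\widetilde\rho_\Omega\}+o(1))}\quad\text{uniformly on compact subsets of }\Omega.\tag{18}$$

Fix a small $\epsilon>0$ and a ball $\mathcal B\Subset\Omega$ on which $\rho_\Omega<\epsilon$. Choose a Lipschitz domain $\mathcal T\Subset\Omega$ that contains $\mathcal B\cup\iota\mathcal B$ and on which $\min\{\rho_\Omega,\widetilde\rho_\Omega\}\le L/2+2\epsilon$. By Lemma 10 and (11), $\|u_1-u_2\|_{L^2(\mathcal B)}=O(\varepsilon)$. By (18), the odd function $z=u_2/u_1$ therefore has means tending to $1$ on $\mathcal B$ and to $-1$ on $\iota\mathcal B$. The Poincaré inequality gives $\int_{\mathcal T}|\nabla z|^2\ge c$.

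The ground state representation now yields
$$\mathrm{gap}_1\ge\int_\Omega u_1^2|\nabla z|^2\ge c\,e^{-\kappa(L+5\epsilon)}.$$
To justify the representation, test the equation for $u_1$ with $f^2/(u_1+\epsilon')$ for bounded $f$, let $\epsilon'\to0$, and use density. The choice $f=1$ shows $\nabla\log u_1\in L^2$, so the trace of $u_1$ is positive almost everywhere. As $\epsilon$ is arbitrary, the theorem follows. ∎

## 5. Proof of Theorem 3 (peaks joined by a segment)

The assumption forces $Q=Le_1$ and $0\in\omega$. Also $\iota(x_1,x')=(L-x_1,Ox')$ with $O$ orthogonal. Put $\mathcal N=\kappa^{(n+1)/2}\ell^p$.

**Lemma 11.** The limit (7) exists. There is $r_0>0$ such that, for $L/4\le X_1\le3L/4$ and $|X'|\le r_0$,
$$|u(X)|\le C\mathcal Ne^{-\kappa X_1-\kappa|X'|^2/(8L)}.$$
Uniformly for such $X_1$ and for $|X'|=O(\kappa^{-1/2})$,
$$u(X)=(\gamma_j\mathfrak m+o(1))\,\mathcal N\,(2\pi X_1)^{-n/2}\,e^{-\kappa X_1-\kappa|X'|^2/(2X_1)}.$$

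**Proof.** The decaying fundamental solution $G$ of $-\Delta+\kappa^2$ satisfies, for $|x|$ in compact subsets of $(0,\infty)$,
$$G=\frac{1+O(\kappa^{-1})}{2\kappa}\Big(\frac\kappa{2\pi|x|}\Big)^{n/2}e^{-\kappa|x|},\qquad\nabla G=-(\kappa+O(1))\,G\,\frac x{|x|}.$$
Put $G_X=G(X-\cdot)$. Let $\zeta_0$ be smooth, equal to $0$ on $(0,1)$ and to $1$ on $(2,\infty)$. Let $\zeta=\zeta_0(x_1/\ell)$ in $V_\delta$ and $\zeta=1$ elsewhere. Green's formula gives
$$u(X)=\int_{\partial\Omega_0}\zeta u\,(\alpha G_X-\partial_\nu G_X)\,dS+\int_{\Omega_0}(u\nabla G_X-G_X\nabla u)\cdot\nabla\zeta\,dx.\tag{19}$$

*Upper bound.* Consider first the lateral boundary with $\ell\le s\le\delta_1$, where $\delta_1$ is fixed below. Since $0\in\omega$, one has $|x|\ge s+cs^{2q-1}$ there. For small $\epsilon$, the function $W=e^{\kappa(|x|-\epsilon|x|^{2q-1})}u$ therefore satisfies
$$|u|\le e^{-\kappa s-2c_1\kappa s^{2q-1}}|W|$$
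on this set, with some $c_1>0$. For $s\ge\ell$ we have $s^{-2q}\le\kappa^2s^{2q-2}$. So the trace inequality on slices and Lemma 7 give $\int s^{-q}W^2\,dS\le C\kappa^2$ over the same set.

Next,
$$|X-x|\ge|X|-s-Cs^q|X'|\ge|X|-s-c_1s^{2q-1}-C_2\,s|X'|^2.$$
Fix $\delta_1$ so small that $C_2\delta_1\le1/(4L)$. Since $|X|\ge X_1+|X'|^2/(2L)$,
$$G_X\le C\kappa^{n/2-1}\exp\Big(-\kappa X_1-\frac{\kappa|X'|^2}{4L}+\kappa s+c_1\kappa s^{2q-1}\Big).$$
By (12) and (2),
$$|\alpha G_X-\partial_\nu G_X|\le C(\alpha+\kappa s^{q-1}+\kappa|X'|)G_X\le C\kappa s^{q-1}(1+\kappa^{1/2}|X'|)G_X.$$
By the Cauchy–Schwarz inequality, for $\sigma_1\ge1$ the part $\sigma_1\ell\le s\le\delta_1$ of the boundary contributes to (19) at most
$$C\mathcal Ne^{-\kappa X_1-\kappa|X'|^2/(8L)}\Big(\int_{\sigma_1}^\infty\sigma^{2p+2q-2}e^{-2c_1\sigma^{2q-1}}d\sigma\Big)^{1/2}.\tag{20}$$
By (13), the volume term in (19) obeys the same bound without the last factor.

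The rest of $\partial\Omega_0$ does not meet the segment from $0$ to $(X_1,0)$. For small $r_0$ we thus have $|x|+|X-x|\ge|X|+c$ there. By (11), this part contributes $O(e^{-\kappa(|X|+c/2)})$. The upper bound follows.

The estimate leading to (20), together with Lemma 9 and weak lower semicontinuity, also shows that the right-hand side of (6) is integrable at infinity. So $\mathfrak m$ exists.

*Asymptotics.* Let $|X'|=O(\kappa^{-1/2})$ and $\ell\le s\le\sigma_1\ell$. Then $\kappa s^q|X'|=O(\ell^{1/2})$, and so uniformly
$$G_X=(1+o(1))\,e^{\kappa s}G(X),\qquad\partial_1G_X=(1+o(1))\,\kappa G_X.$$
Moreover, $\alpha$ and $\kappa|X'|$ are $o(\kappa\ell^{q-1})$. Hence (12) gives
$$(\alpha G_X-\partial_\nu G_X)\,dS=\kappa\,G(X)\,e^{\kappa s}\big(q\,t\cdot\nu_\omega+o(1)\big)s^{nq-1}\,ds\,d\mathcal H^{n-1}(t).$$
In the volume term, the contribution of $\partial_1U$ is negligible by (16). Apply Lemma 9, which also gives weak convergence of the traces, and use (6). Then let $\sigma_1\to\infty$ with the help of (20). The result is
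$$\frac{u(X)}{\kappa^{3/2}\ell^pG(X)}\longrightarrow2\gamma_j\int_0^\infty(\zeta_0m'+\zeta_0'm)\,d\sigma=2\gamma_j\mathfrak m.$$
Inserting the asymptotics of $G$ completes the proof. ∎

**Proof of Theorem 3.** Take $\theta=\theta(x_1)$, decreasing from $1$ to $0$ on $[L/3,2L/3]$. With $U=e^{\kappa x_1}u$,
$$I=e^{-\kappa L}\int\theta'\big(2\kappa U\widetilde U+U\partial_1\widetilde U-\widetilde U\partial_1U\big)dx.$$
Where $|x'|\ge r_0/2$ one has $|x|+|x-Q|\ge L+c$, so this region is negligible by (11).

The equation $\Delta U=2\kappa\partial_1U$ is satisfied by constants. Interior estimates thus bound $\kappa^{-1}|\nabla U|$ by the oscillation of $U$ on a ball of radius $1/\kappa$. By Lemma 11, $\kappa^{-1}\nabla U$ has a Gaussian bound of the same type as $U$, and it is $o(\mathcal N)$ for $|x'|=O(\kappa^{-1/2})$.

Dominated convergence in the variable $\kappa^{1/2}x'$ and the convolution formula for Gaussians now give
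$$I\sim-2\kappa\,\gamma_j^2\mathfrak m^2\,\mathcal N^2\,(2\pi\kappa L)^{-n/2}e^{-\kappa L}.$$
Since $\kappa^{1-n/2}\mathcal N^2=\kappa^{2-n/(4q-2)}$, Lemma 10 gives the claim. ∎

## 6. Proof of Theorem 4 (peaks joined by a boundary arc)

### 6.1. Boundary coordinates

In this section $s$ is the arclength on $\Gamma$ and $t$ is the distance along the inner normal. These are coordinates on a neighborhood $\mathcal O$ of $\Gamma([0,9L/10])$ in $\overline\Omega$, which contains the whole peak near $P$. The metric is $J^2ds^2+dt^2$, with $J=1+Kt$. For $s\le9L/10$,
$$K\asymp s^{q-2},\qquad|K'|\le CK/s.$$

Each initial subarc of $\Gamma$ is the only shortest path between its endpoints. By the Arzelà–Ascoli theorem, shortest paths from $P$ to points close to $\Gamma([0,5L/6])$ stay in $\mathcal O$. Since $J\ge1$, at such points
$$\rho_\Omega\ge\sqrt{s^2+t^2}.\tag{21}$$
Choose a smooth $T(s)>0$, equal to $|\omega|s^q/2$ for small $s$ and constant on $[L/4,3L/4]$. Take it so small that the tube $\{s\le5L/6,\ 0<t\le T\}$ lies in $\Omega_0$ and (21) holds there. Put $\chi_T=\chi_0(t/T(s))$.

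Let $S(s)=\int_0^sk$. By Lemma 6, for $s\le5L/6$,
$$S(s)\le\kappa s+C(\kappa s^{2q-1})^{1/3},\tag{22}$$
and $S(L)=\kappa L+o(\kappa)$. Uniformly on $[\ell,5L/6]$ we have $k\sim\kappa$, $K=o(b)$, $b=o(\kappa)$ and $|k'|\le C\kappa/s$. Since $b\asymp\kappa^{2/3}s^{(q-2)/3}$,
$$\int_\ell^{5L/6}Kb\,ds=o(\kappa),\qquad\int_{\sigma_0\ell}^{5L/6}\frac{ds}{s^2b^2}\le\frac C\kappa\,\sigma_0^{-(2q-1)/3}.\tag{23}$$

Let $Z$ be the part of the tube where either $\ell\le s\le2\ell$, or $s\ge\ell$ and $t\ge T/2$. We claim that
$$\int_Ze^{2S}\big(|\nabla u+\kappa u\nabla s|^2+\kappa^2s^{2q-2}u^2\big)dx\le C\kappa^2.\tag{24}$$
Fix a small $s_1$. For $s\le s_1$, apply Lemma 7 with $\rho=\min\{\sqrt{s^2+t^2},2s_1\}$, extended by $2s_1$ outside the peak. In the tube $|\nabla\rho-\nabla s|\le Cs^{q-1}$, and $\rho\ge s+cs^{2q-1}$ when $t\ge T/2$. By (22), $\kappa(\rho-\epsilon\rho^{2q-1})\ge S-C$ on $Z\cap\{s\le s_1\}$ for small $\epsilon$. For $s\ge s_1$, (21) gives $\rho_\Omega\ge s+c$ on $Z$, and (11) applies. This proves (24).

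For functions of $t>0$, put
$$\xi=\frac{\log J}K,\qquad\langle f,g\rangle=\int fg\,\frac{dt}J=\int fg\,d\xi,\qquad\mathfrak q_s(f)=\int J\,(f_t^2+\kappa^2f^2)\,dt-\alpha f(0)^2.$$
For $f$ supported in the tube,
$$r_\alpha^{\Omega_0}(f,f)+\kappa^2\|f\|^2_{L^2(\Omega_0)}=\int\big(\|f_s\|^2+\mathfrak q_s(f)\big)ds,$$
where $s$-derivatives are taken at fixed $t$. In the variable $\xi$, the form $\mathfrak q_s-k^2$ is that of
$$\mathcal A-E+\Pi,\qquad\Pi=\kappa^2\big(e^{2K\xi}-1-2K\xi\big)\ge0,\tag{25}$$
where $\mathcal A$ and $E$ are as in Lemma 6 with $b=b(s)$.

Regard its eigenfunction $\psi$ as a function of $(s,t)$, and let $f^\perp=f-\langle f,\psi\rangle\psi$. Put $\dot\psi=\psi_s-\frac12(J_s/J)\psi$. Differentiating $\|\psi\|=1$ shows $\langle\dot\psi,\psi\rangle=0$. Since $|\partial_s\xi|\le|K'|\xi^2$ and $|J_s/J|\le|K'|\xi$, Lemma 6 gives, for $s\ge\ell$,
$$\|\psi_s\|+\|\dot\psi\|\le C/s,\qquad\|\Pi\psi\|\le CKb.\tag{26}$$
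In the rest of this section $U=e^S\chi_Tu$, extended by zero for $t>T$.

### 6.2. An energy estimate

**Lemma 12.** One has
$$\int_{2\ell}^{3L/4}\big(\|U_s\|^2+b^2\|U^\perp\|^2+Kb\|U\|^2\big)ds\le C\kappa^2.$$

**Proof.** Define a continuous function $S_1$ by $S_1=S$ on $(0,\ell]$, by $S_1'=k-Kb/\kappa$ on $(\ell,3L/4)$, and by $S_1'=0$ afterwards. By (23), $S_1-S=o(1)$ on $(0,3L/4]$. Let $\zeta=\zeta_1(s)\chi_T$, where $\zeta_1$ is supported in $[\ell,5L/6]$, equals $1$ on $[2\ell,4L/5]$, and satisfies $|\zeta_1'|\le C/s$.

Put $U_1=e^{S_1}\zeta u$. Testing the eigenvalue equation with $e^{2S_1}\zeta^2u$ gives
$$\int\big(\|\partial_sU_1\|^2+\mathfrak q_s(U_1)-S_1'^2\|U_1\|^2\big)ds=\int\big(2S_1'J^{-2}\zeta\zeta_s+|\nabla\zeta|^2\big)e^{2S_1}u^2\,dx.$$
On $Z$ the bracket on the right is at most $C(\kappa/s+s^{-2q})\le C\kappa^2s^{2q-2}$, so (24) applies. Outside $Z$ it vanishes unless $s\ge4L/5$. That region contributes an exponentially small amount, by (11) and (21). So the right-hand side is at most $C\kappa^2$.

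By (25) and Lemma 6, the integrand on the left is non-negative. For $s<3L/4$ it is at least
$$\|\partial_sU_1\|^2+cb^2\|U_1^\perp\|^2+cKb\|U_1\|^2.$$
Finally, $U=e^{S-S_1}U_1$ on $[2\ell,3L/4]$, and $(S'-S_1')^2\le Kb$ there. ∎

### 6.3. The amplitude along the arc

**Lemma 13.** The limit (8) exists. The function $M=k^{1/2}\langle U,\psi\rangle$ satisfies $M/\kappa\to\gamma_j\mathfrak a$ in $L^2(L/4,3L/4)$.

**Proof.** The function $\chi_Tu$ satisfies the Robin condition on $\Gamma$ and the equation
$$(-\Delta+\kappa^2)(\chi_Tu)=F_T:=-2\nabla\chi_T\cdot\nabla u-u\Delta\chi_T.$$
We have $|\nabla\chi_T|\le Cs^{-q}$, $|\partial_s\chi_T|\le C/s$ and $|\Delta\chi_T|\le Cs^{-2q}$. So for $s\ge\ell$ the source is supported in $Z$, and
$$|F_T|\le Cs^{-q}\big(|\nabla u+\kappa u\nabla s|+\kappa s^{q-1}|u|\big).$$

Put $Y=k^{-1/2}\psi$, and test the equation with $\varphi(s)e^SY$, where $\varphi\in C_c^\infty(2\ell,3L/4)$. By (25),
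$$\int\Big(\big\langle U_s-kU,\ \varphi'Y+\varphi(Y_s+kY)\big\rangle+\varphi\big\langle U,(k^2+\Pi)Y\big\rangle\Big)ds=\int\varphi\,\langle J^2e^SF_T,Y\rangle\,ds.$$
Differentiating $M$ and using $\langle\dot\psi,\psi\rangle=0$, we get
$$k\langle U_s,Y\rangle-k\langle U,Y_s\rangle=M'-2k^{1/2}\langle U^\perp,\dot\psi\rangle.$$
Consequently,
$$\big(2M-\langle U_s,Y\rangle\big)'=2k^{1/2}\langle U^\perp,\dot\psi\rangle-\langle U_s,Y_s\rangle-\langle U,\Pi Y\rangle+\langle J^2e^SF_T,Y\rangle.$$

Let $\sigma_0\ge2$. By Lemma 12, (23), (24), (26) and the Cauchy–Schwarz inequality, the $L^1(\sigma_0\ell,3L/4)$ norms of the four terms on the right are at most
$$C\kappa\,\sigma_0^{-(2q-1)/6},\qquad C(\kappa/\ell)^{1/2}=o(\kappa),\qquad o(\kappa),\qquad C\kappa\,\sigma_0^{1/2-q}.$$
Hence $M_1=\kappa^{-1}(M-\frac12\langle U_s,Y\rangle)$ satisfies
$$\operatorname*{osc}_{[\sigma_0\ell,\,3L/4]}M_1\le C\sigma_0^{-(2q-1)/6}+o(1).\tag{27}$$
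By Lemma 12, $M_1-M/\kappa$ tends to zero in $L^2(L/4,3L/4)$. As a function of $\sigma=s/\ell$, it also tends to zero in $L^2_{\rm loc}(2,\infty)$.

Now put $s=\ell\sigma$ and $t=\ell^qy$. Locally uniformly,
$$\frac{x_1}\ell\to\sigma,\qquad\frac{x_2}{\ell^q}\to\phi(\sigma)-y,\qquad\kappa(s-x_1)\to\frac12\int_0^\sigma\phi'^2-\phi'(\sigma)y,$$
and the first two limits hold in $C^1$. Also $\ell^qb\to b_0$ and $\alpha/b\to0$. From $k-\kappa=E/(k+\kappa)$ and dominated convergence, $S-\kappa s\to\Theta(0)\tau(\sigma)$.

Lemma 9 therefore shows that $M_1(\ell\sigma)$ converges weakly to $\gamma_ja(\sigma)$. By (27), the continuous function $a$ has a limit $\mathfrak a$ at infinity, and $M_1\to\gamma_j\mathfrak a$ uniformly on $[L/4,3L/4]$. ∎

### 6.4. End of the proof

**Proof of Theorem 4.** By uniqueness of the shortest path, $\iota$ reverses $\Gamma$. Hence $K$, $k$ and $\psi$ are invariant under $s\mapsto L-s$, and $S(L-s)=S(L)-S(s)$.

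Choose $\theta$ equal to $\theta_0(s)$ in the tube over $[L/4,3L/4]$, where $\theta_0$ decreases from $1$ to $0$ on $[L/3,2L/3]$. Let $\theta$ be locally constant near the rest of $\Gamma$, and take $\eta$ small accordingly. On compact sets disjoint from $\Gamma$ one has $\rho_\Omega+\widetilde\rho_\Omega\ge L+c$. So (11) gives, with $\widetilde U(s,t)=U(L-s,t)$,
$$I=e^{-S(L)}\int\theta_0'\big(2k\langle U,\widetilde U\rangle+\langle U,\widetilde U_s\rangle-\langle U_s,\widetilde U\rangle\big)ds+O(e^{-\kappa(L+c)}).$$
By Lemmas 12 and 13, the following bounds hold for integrals over $[L/3,2L/3]$:
$$\int\|U^\perp\|^2\le C\kappa^{2/3},\qquad\int\|U\|^2\le C\kappa,\qquad\int\|U_s\|^2\le C\kappa^2.$$
Also $k\langle U,\widetilde U\rangle=M(s)M(L-s)+k\langle U^\perp,\widetilde U^\perp\rangle$. All terms except the product $M(s)M(L-s)$ therefore contribute $o(\kappa^2)$, and
$$I\sim-2\gamma_j^2\mathfrak a^2\kappa^2e^{-S(L)}.$$
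Lemma 10 gives the claim. ∎

**Proof of Corollary 5.** Write $S(L)-\kappa L=\int_0^LE/(k+\kappa)\,ds$, and note that $K^{2/3}$ is integrable.

If $q>4/3$, then $\alpha/b\to0$ and $|E|\le Cb^2$. Dominated convergence gives the first line.

If $q<4/3$, then $E=-\alpha^2+O(b^2)$ by Lemma 6, and $\kappa^{1/3}=o(\alpha^2/\kappa)$. This gives the second line. ∎

## Appendix A. Properties of the model problems

**Proof of Lemma 6.** By scaling, it suffices to prove (1) and (2) for $b=1$.

Dropping the potential gives $E\ge-\alpha^2$. Monotonicity in $\alpha$ gives $E\le\Theta(0)$, and the trial function $e^{-\alpha\xi}$ gives $E\le-\alpha^2+1/(2\alpha)$. The Dirichlet condition is a constraint of codimension one. So $\lambda_2(\mathcal A)$ is at least the first Dirichlet eigenvalue $2.338\ldots$, which exceeds $\Theta(0)$. This proves (1).

For $\zeta(0)=0$ one has
$$\int|(\zeta\psi)'|^2+\int(\xi-E)\zeta^2\psi^2=\int\zeta'^2\psi^2.$$
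Since $E\le\Theta(0)$, the choice $\zeta=e^\xi-1$ bounds $\|e^\xi\psi\|$. The choice $\zeta=\xi^2$ then bounds $\|\xi^2\psi'\|$. This proves (2).

Finally, $\partial_b\mathcal A=3b^2\xi$ and $\|\xi\psi\|\le C/b$. First-order perturbation theory and the spectral gap in (1) give (3). ∎

**Lemma 14.** The constants $\mathfrak m$ and $\mathfrak a$ are positive.

**Proof.** Let $0\in\omega$, and put $h=\sigma^{-n/2}e^{-|y|^2/(2\sigma)}$. The function
$$h-\Delta_yh=h\,\big(1+n/\sigma-|y|^2/\sigma^2\big)$$
solves the same heat equation as $\mathcal U$. Since $q>1$, the set where it is positive is compactly contained in $\sigma^q\omega$ for all large $\sigma$. By the maximum principle, $\mathcal U\ge c\,(h-\Delta_yh)$ for large $\sigma$. Hence $\mathfrak m\ge c(2\pi)^{n/2}$.

For $\mathfrak a$, note that $b_0$ is a constant multiple of $\tau^{-\beta}$, with $\beta=(2-q)/(2q-1)$. Put $z=b_0y$ and write
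$$\mathcal V=e^{-\Theta(0)\tau}\,b_0^{1/2}\,e^{-\beta z^2/(4\tau)}\,\Psi(z)\,N(\tau,z).$$
Then $N>0$, $N_z(\tau,0)=0$, and
$$N_\tau=N_{zz}+2\frac{\Psi'}\Psi N_z-\frac{\beta(1+\beta)z^2}{4\tau^2}N.\tag{28}$$
The cutoff in (8) equals $1$ for $z\le c\tau^2$.

Let $N_0=1+\tau^{-1/2}-z^3\tau^{-2}$. For $\tau\ge1$ it is positive only where $z\le2\tau^{2/3}$. Since $\Psi'/\Psi\sim-\sqrt z$ at infinity, on this set the right-hand side of (28), evaluated at $N_0$, is at least $\tau^{-2}(z^{5/2}-C)$. For large $\tau$ this exceeds
$$\partial_\tau N_0=-\tfrac12\tau^{-3/2}+2z^3\tau^{-3}.$$
So $N_0$ is a subsolution where it is positive, and $\partial_zN_0(\tau,0)=0$. The maximum principle gives $N\ge c\,(N_0)_+$ for large $\tau$. Therefore
$$a(\sigma)\ge c\int e^{-\beta z^2/(4\tau)}\,\Psi^2\,(N_0)_+\,dz\longrightarrow c>0.\qquad∎$$
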